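# A short proof of uniqueness for λ-dissipative solutions of the two-component Hunter–Saxton system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao and Liu recently proved that λ-dissipative solutions of the two-component Hunter–Saxton system are unique for every $\lambda\in[0,1]$. We give a short, self-contained proof. It rests on a family of conservation laws that hold for every finite-energy weak solution, and it does not construct a Lagrangian flow for the unknown solution. We also give short proofs of existence and of convergence to the kink wave. For $\lambda=1$ the existence statement of Gao and Liu needs a correction, which we supply.

## 1. Introduction

Fix $\kappa\in\mathbb R$ and write $z=u_x+i\rho$. The two-component Hunter–Saxton system on the line is

$$
u_t+uu_x=F:=\frac12\int_{-\infty}^x|z|^2\,dx'-\frac\kappa2\int_{\mathbb R}|z|^2\,dx',
\qquad \rho_t+(u\rho)_x=0. \tag{1}
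$$

The energy $|z|^2dx$ can concentrate in finite time. A λ-dissipative solution loses the fraction $\lambda$ of the energy that concentrates.

**Known results.** For $\rho=0$, dissipative solutions ($\lambda=1$) were treated by Zhang and Zheng [ZZ], Bressan and Constantin [BC], and Dafermos [D]. Uniqueness of conservative solutions ($\lambda=0$) on the line is due to Grunert and Holden [GH] and to Gao, Liu and Wong [GLW1]. The large-time behavior was found in [GLW2, GL1]. Intermediate values of $\lambda$ were introduced in [GHR], and such solutions of (1) were constructed by Grunert and Nordli [GN].

The best result for (1) is that of Gao and Liu [GL2]. They formulate an Eulerian dissipation rule and prove uniqueness for all $\lambda$ (their Theorem 1.2). They also treat existence and large-time behavior (their Theorems 1.1 and 1.3). I know of no other proof of their uniqueness theorem.

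Their proof builds a monotone Lipschitz flow for the unknown solution, using finite-propagation estimates, generalized inverses and an auxiliary ODE. It shows that this flow transports $\rho$. It then differentiates the flow in its label, selects time-regular representatives of the derivatives, and derives a Riccati system on each time interval where the Jacobian is positive. The cases $\lambda=0$, $0<\lambda<1$ and $\lambda=1$ are handled separately, and the last is only sketched.

**What is new.** Smooth solutions satisfy $z_t+uz_x=-z^2/2$, so

$$\sigma:=t-2/z$$

is constant along characteristics. When $\sigma$ is real, it is the time at which the particle breaks. Our key step, Lemma 2, concerns an *arbitrary* weak solution and an *arbitrary* characteristic. It says that the energy to the left of the characteristic with $\sigma$ in a given set is the same at times $t_1$ and $t_2$, provided the set avoids $[t_1,t_2]$. This is easy to prove because the relevant densities vanish for large $|z|$.

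Together with the dissipation rule, the lemma gives the acceleration of a single backward characteristic in terms of the data. Uniqueness follows for all $\lambda$. No flow of the unknown solution is constructed or differentiated, and uniqueness of characteristics is never needed. The whole argument is in Sections 3 and 4, under weaker hypotheses than those of [GL2].

Sections 5 and 6 prove the existence and large-time theorems. Section 7 shows that the class used in [GL2] for $\lambda=1$ can be empty, even for smooth data. We prove both existence and uniqueness in a larger class.

**Borrowed ideas.** The explicit solution is that of [GL2] and goes back to [BC, BHR, GN]. The complex slope and the square root of the Jacobian are familiar from [GL2, L]. Lemma 1 is due to Dafermos [D]. Lemma 2 is a renormalization argument in the sense of DiPerna and Lions [DL], a method applied to the scalar equation in [ZZ]. For $\rho=0$, a related energy inequality was proved by different means in [CJ, Proposition 2.3]. Lemma 3 selects a characteristic by its energy, as in [BCZ], using a variant of the regularization in [AGS, Chapter 8]. None of these results is assumed: we use only Peano's theorem and textbook real analysis.

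## 2. Statements

### Solutions

Superscripts $ac$ and $s$ denote absolutely continuous and singular parts, and $\#$ denotes push-forward. Continuity of measures in time is tested against $C_b(\mathbb R)$.

The data are $u_0\in C_b(\mathbb R)$ and $\rho_0$, with $z_0=u_0'+i\rho_0\in L^2$, and a finite measure $\nu_0\ge0$ with $\nu_0^{ac}=|z_0|^2dx$. If $\lambda=1$ we take $\nu_0^s=0$. Put $\mu_0=\nu_0^{ac}+(1-\lambda)\nu_0^s$.

A *weak solution* is a distributional solution of (1) for $t>0$ such that:

- $u$ is continuous on $\mathbb R\times[0,\infty)$;
- $z:[0,\infty)\to L^2(\mathbb R)$ is bounded and weakly continuous;
- $(u,\rho)=(u_0,\rho_0)$ at $t=0$.

We write $M=\sup_t\|z(t)\|_2^2$, so that $|u(x,t)-u(x',t)|\le\sqrt{M|x-x'|}$. The function $\sigma$ is defined where $z\neq0$, and it never equals $t$. The *outgoing region* is

$$\Omega_t=\{x:\ \rho=0,\ u_x\ge 2/t\}=\{x:\ \sigma\in[0,t]\}.$$

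**Definition.** (a) For $\lambda<1$, a *λ-dissipative solution* is a weak solution together with finite measures $\mu(t),\nu(t)\ge0$ starting from $\mu_0,\nu_0$. We require that $\nu$ is continuous in time, solves $\nu_t+(u\nu)_x=0$, and has $\nu^s(t)=0$ for a.e. $t$. We also require, for all $t>0$,

$$
\mu^{ac}(t)=|z|^2dx,\qquad \nu(t)-\mu(t)=\frac{\lambda}{1-\lambda}\,u_x^2\,1_{\Omega_t}\,dx+\lambda\nu^s(t). \tag{2}
$$

(b) A *1-dissipative solution* is a weak solution such that $z(t)\to z_0$ in $L^2$ as $t\to0$, and $u_x1_{\{\rho=0\}}$ is essentially bounded above on compact subsets of $\mathbb R\times(0,\infty)$. In this case we put $\mu(t)=|z|^2dx$.

Rule (2) is the dissipation rule of [GL2]. It says that $\mu=(1-\lambda)\nu$ on $\Omega_t$ and for the singular parts, and that $\mu=\nu$ elsewhere. Hence

$$
\mu(t)=(1-\lambda)\nu(t)+\lambda|z|^2\,1_{\mathbb R\setminus\Omega_t}\,dx. \tag{3}
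$$

Every solution in the sense of [GL2] is a solution in our sense. Their Definition 1.2 contains (a), and its further requirements are verified in Theorem 2. Their Definition 1.3 contains (b), with the upper bound imposed on $u_x$ itself. In that definition $u$ must be understood to be continuous up to $t=0$, as in [CJ], since otherwise $u(x-ct,t)+c$ would be another solution. For $\rho$ one takes the weakly continuous representative provided by its equation.

### The explicit solution

We use the monotone change of variables in the following form.

**(CV)** Let $Y:\mathbb R\to\mathbb R$ be nondecreasing, Lipschitz and onto, and let $P=\{Y'>0\}$. Then $Y_\#(Y'd\alpha)=dx$, each $\alpha\in P$ is the only preimage of $Y(\alpha)$, and $Y(\mathbb R\setminus P)$ is null. So for $k\in L^1_{loc}$, the measure $Y_\#(k\,d\alpha)$ has singular part $Y_\#(k1_{\mathbb R\setminus P}\,d\alpha)$. Its absolutely continuous part has density $k/Y'$ at $Y(\alpha)$, for a.e. $\alpha\in P$.

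Define $X(\alpha)$ by

$$
X+\nu_0((-\infty,X))\le\alpha\le X+\nu_0((-\infty,X]). \tag{4}
$$

Then $X$ is nondecreasing, 1-Lipschitz and onto, and $X_\#d\alpha=dx+\nu_0$. Thus $f=1-X'$ satisfies

$$X_\#(f\,d\alpha)=\nu_0,\qquad \int_{-\infty}^\alpha f=\alpha-X(\alpha).$$

Put $a=\sqrt{X'}$. Put $b=a\,z_0(X)$ where $a>0$, and $b=1$ where $a=0$. By (CV), $|b|^2=f$ a.e. Set

$$w(\alpha,t)=a+\tfrac t2\,b,\qquad \theta(\alpha,t)=1-\lambda1_{\{\tau(\alpha)\le t\}},$$

where $\tau(\alpha)$ is the zero of $w(\alpha,\cdot)$ in $[0,\infty)$, or $\infty$ if there is none. Thus $\tau=0$ where $a=0$. Elsewhere $\tau=-2/z_0(X)$ if this is a positive real number, and $\tau=\infty$ otherwise.

Define $y(\alpha,t)$ by integrating

$$
y_{tt}=\frac12\int_{-\infty}^{\alpha}\theta f-\frac\kappa2\int_{\mathbb R}\theta f,\qquad y|_{t=0}=X,\qquad y_t|_{t=0}=u_0(X). \tag{5}
$$

The explicit solution is

$$
u^*(y,t)=y_t,\quad \rho^*dx=y_\#(\rho_0(X)X'd\alpha),\quad \mu^*=y_\#(\theta f\,d\alpha),\quad \nu^*=y_\#(f\,d\alpha). \tag{6}
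$$

We check that this makes sense. The factor $\theta$ jumps only when $w=0$. Hence $\theta|w|^2$ and $\theta b\bar w$ are locally Lipschitz in $t$, with derivatives $\operatorname{Re}(\theta b\bar w)$ and $\theta f/2$. Their initial values are $X'$ and $z_0(X)X'$. Comparing with (5) gives

$$
y_\alpha=\theta|w|^2,\qquad y_{t\alpha}+i\rho_0(X)X'=\theta b\bar w. \tag{7}
$$

So $y(\cdot,t)$ is nondecreasing and Lipschitz. It is onto because $y-\alpha$ is bounded in $\alpha$. The second expression in (7) vanishes wherever the first does. Therefore $u^*$ is well defined and, by (CV), $u^*_x+i\rho^*=y_\#(\theta b\bar w\,d\alpha)$ is a function $z^*$, with

$$
z^*(y,t)=b/w\quad\text{a.e. on }\{y_\alpha>0\}. \tag{8}
$$

### Results

**Theorem 1 (uniqueness).** *Let $\lambda\in[0,1]$. Every λ-dissipative solution satisfies $(u,\rho)=(u^*,\rho^*)$. If $\lambda<1$, then also $(\mu,\nu)=(\mu^*,\nu^*)$.*

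**Theorem 2 (existence and structure).** *For every $\lambda\in[0,1]$, formula (6) defines a λ-dissipative solution. Dropping the stars, it has the following properties.*

1. *$\|z(t)\|_2^2\le\mu_0(\mathbb R)$ and $\nu(t)(\mathbb R)=\nu_0(\mathbb R)$. On each strip $\mathbb R\times[0,T]$, $u$ is bounded and uniformly $\frac12$-Hölder. Also $u_t\in L^2_{loc}(\mathbb R\times[0,\infty))$.*
2. *$\mu_t+(u\mu)_x=-\mathfrak D$ for a finite measure $\mathfrak D\ge0$ on $\mathbb R\times(0,\infty)$, which vanishes if $\lambda=0$. All the equations hold, with their initial terms, against test functions in $C_c^1(\mathbb R\times[0,\infty))$.*
3. *If $\lambda<1$ and $t>0$, then $\nu^s(t)=y_\#(f1_{\{\tau=t\}}d\alpha)$. Its mass is $4t^{-2}|\{z_0=-2/t\}|$, which is nonzero for at most countably many $t$. Its atoms come from the intervals of labels on which $\tau=t$ a.e. The rest of $\{\tau=t\}$ gives its singular continuous part.*
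4. *If $\lambda<1$, then $\mu$ is right-continuous, and for $t>0$ it has the left limit $\mu(t-)=\mu^{ac}(t)+\nu^s(t)$.*

**Theorem 3 (large time).** *Let $E=\nu_0(\mathbb R)-\lambda\int_{\{\tau<\infty\}}f$. Let $p$ be the nearest-point projection of $\mathbb R$ onto $I=[-\kappa E,(1-\kappa)E]$, and put $K(x,t)=\frac t2\,p(4x/t^2)$. As $t\to\infty$, the λ-dissipative solution satisfies*

$$\|u-K\|_\infty=o(t),\qquad \|u_x-K_x\|_2^2+\|\rho\|_2^2+\mu^s(t)(\mathbb R)\to0 .$$

*In particular, $\frac2t\,u(t^2x/4,t)\to p(x)$ uniformly in $x$.*

## 3. Two lemmas on arbitrary weak solutions

Let $(u,\rho)$ be a weak solution. A *characteristic* is a $C^1$ curve $\gamma:[0,T]\to\mathbb R$ with $\dot\gamma=u(\gamma,t)$. Since $u$ is continuous and grows sublinearly in $x$, Peano's theorem gives at least one through each point $(x,T)$.

Equation (1) implies $z_t+(uz)_x=\frac12|z|^2$. Given a characteristic $\gamma$, write $\tilde g(x,t)=g(x+\gamma(t),t)$ and $v=\tilde u-\dot\gamma$. This $C^1$ change of variables gives, in distributions,

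$$
\tilde u_t+(v^2/2)_x=\tilde F,\qquad \tilde z_t+(v\tilde z)_x=\tfrac12|\tilde z|^2, \tag{9}
$$

where $v_x=\operatorname{Re}\tilde z$ and $v(0,t)=0$.

**Lemma 1 (Dafermos).** *Every characteristic satisfies $\dot\gamma(t)=u_0(\gamma(0))+\int_0^tF(\gamma(s),s)\,ds$. In particular, $u$ is bounded on $\mathbb R\times[0,T]$.*

*Proof.* Since $\tilde u$ and $v$ are continuous, we may integrate the first equation in (9) over $(0,h)\times(0,t)$. Dividing by $h$,

$$
\frac1h\int_0^h\big(\tilde u(x,t)-\tilde u(x,0)\big)dx=\int_0^t\Big(\frac1h\int_0^h\tilde F(x,s)\,dx-\frac{v(h,s)^2}{2h}\Big)ds .
$$

By Cauchy–Schwarz, $v(h,s)^2/h\le\int_0^h|\tilde z|^2dx$. This is at most $M$ and tends to $0$ with $h$. Since $F$ is bounded, and continuous in $x$, letting $h\to0$ gives the formula. The bound on $u$ follows because every point lies on a characteristic. ∎

For a Borel set $B\subset\mathbb C$, put

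$$e_\gamma(t,B)=\int_{-\infty}^{\gamma(t)}|z|^2\,1_{\{\sigma\in B\}}\,dx .$$

This is a finite measure in $B$.

**Lemma 2.** *Let $\gamma$ be any characteristic and let $0\le t_1<t_2\le T$. Then*

$$e_\gamma(t_1,B)=e_\gamma(t_2,B)\qquad\text{for every Borel set }B\subset\mathbb C\setminus[t_1,t_2].$$

*Proof.* Work in the moving frame (9) and drop the tildes. Take a real $\phi\in C_c^\infty(\mathbb C\setminus[t_1,t_2])$ and put

$$G(t,\zeta)=|\zeta|^2\phi(t-2/\zeta),\qquad G(t,0)=0,\qquad t\in[t_1,t_2].$$

It suffices to show that $\int_{-\infty}^0G(t,z)\,dx$ has the same value at $t_1$ and $t_2$.

The function $G$ vanishes for small $|\zeta|$ and for large $|\zeta|$, uniformly in $t$. So it is smooth, and

$$
|G|+|G_t|+|DG|\le C\min(1,|\zeta|^2), \tag{10}
$$

where $DG$ is the real differential in $\zeta$. Along solutions of the ODE $\dot\zeta=-\zeta^2/2$, the quantity $t-2/\zeta$ is constant and $\frac{d}{dt}|\zeta|^2=-|\zeta|^2\operatorname{Re}\zeta$. Hence we have the pointwise identity

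$$
G_t+DG[-\zeta^2/2]+G\operatorname{Re}\zeta=0. \tag{11}
$$

Let a subscript $h$ denote the average over $(x,x+h)$. The function $z_h$ is continuous in $(x,t)$, because $z$ is weakly continuous, and $\partial_xz_h=(z(x+h,t)-z(x,t))/h$. Averaging the second equation in (9) gives

$$
\partial_tz_h+v\,\partial_xz_h=R^h:=\tfrac12(|z|^2)_h-(\operatorname{Re}z_h)\,z(x+h,t).
$$

In particular $z_h\in W^{1,1}_{loc}$. By the chain rule, $g=G(t,z_h)$ satisfies

$$
g_t+(vg)_x=S^h:=G_t(t,z_h)+DG(t,z_h)[R^h]+G(t,z_h)\operatorname{Re}z .
$$

By (10) and the boundedness of $v$, the functions $g$, $vg$, $(vg)_x$ and $S^h$ are integrable on $\mathbb R\times(t_1,t_2)$, and $\|S^h(t)\|_1\le CM$. Integrate over $(-\infty,0)\times(t_1,t_2)$. Since $g$ is continuous and $v(0,t)=0$,

$$
\int_{-\infty}^0G(t,z_h)\,dx\,\Big|_{t=t_1}^{t=t_2}=\int_{t_1}^{t_2}\!\!\int_{-\infty}^0S^h\,dx\,dt. \tag{12}
$$

Fix any $t$ and let $h\to0$. Then $z_h\to z$ in $L^2$ and a.e., and

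$$R^h\to\tfrac12|z|^2-z\operatorname{Re}z=-\tfrac12z^2\quad\text{in }L^1.$$

By (10), $G(t,z_h)$ and $G_t(t,z_h)$ converge in $L^1\cap L^2$ to their values at $z$, and $DG(t,z_h)$ converges boundedly a.e. So (11) gives $S^h(t)\to0$ in $L^1(\mathbb R)$. By dominated convergence in $t$, the right side of (12) tends to $0$. The left side tends to the required difference. ∎

Conservation of mass is a special case. Since $\rho=\frac12|z|^2\operatorname{Im}\sigma$, any two characteristics satisfy

$$
\int_{\gamma_1(t)}^{\gamma_2(t)}\rho\,dx=\frac12\int_{\mathbb C\setminus\mathbb R}\operatorname{Im}\sigma\;(e_{\gamma_2}-e_{\gamma_1})(t,d\sigma)=\int_{\gamma_1(0)}^{\gamma_2(0)}\rho_0\,dx. \tag{13}
$$

The middle integral converges absolutely because $\rho(t)\in L^1_{loc}$, and it is independent of $t$ by Lemma 2.

## 4. Uniqueness

Lemma 2 determines the second term in (3). The next lemma deals with the first.

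**Lemma 3.** *Consider a λ-dissipative solution with $\lambda<1$. Through each point $(x_0,T)$ there is a characteristic $\gamma$ such that, for some constant $c$,*

$$
\nu(t)((-\infty,\gamma(t)))\le c\le\nu(t)((-\infty,\gamma(t)]),\qquad 0\le t\le T. \tag{14}
$$

*Proof.* Let $\eta$ be a smooth probability density supported in $[-h,h]$. Convolving in $x$, put

$$n=\eta*\nu,\qquad j=\eta*(u\nu),\qquad N(x,t)=\int_{-\infty}^xn\,dx'.$$

These functions are continuous. Testing the equation for $\nu$ with $x'\mapsto\int_{-\infty}^{x-x'}\eta$ gives $N_t=-j$. The cutoff at infinity is harmless, since $u$ and the mass of $\nu$ are bounded for $t\le T$. Thus $N$ is $C^1$.

With $\varepsilon=\sqrt{Mh}$ we have $|j-un|\le\varepsilon n$. So the bounded continuous field $V=(u+j)/(1+n)$ satisfies

$$|V-u|\le\varepsilon,\qquad N_t+VN_x=-j+Vn=u-V.$$

Let $\gamma^h$ be an integral curve of $V$ on $[0,T]$ with $\gamma^h(T)=x_0$. Then

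$$|\dot\gamma^h-u(\gamma^h,t)|\le\varepsilon,\qquad \Big|\frac d{dt}N(\gamma^h(t),t)\Big|\le\varepsilon .$$

Along a sequence $h\to0$, the curves $\gamma^h$ converge uniformly to a characteristic $\gamma$ by Arzelà–Ascoli, and $N(\gamma^h(t),t)$ converges uniformly to a constant $c$. Since $\nu(t)((-\infty,x-h))\le N(x,t)\le\nu(t)((-\infty,x+h])$, we obtain (14). ∎

For $\lambda=1$ we need only check that (3) holds, with its first term absent.

**Lemma 4.** *For a 1-dissipative solution, $\Omega_T$ is null for every $T>0$.*

*Proof.* Take characteristics $\gamma_1,\gamma_2$ with arbitrary endpoints $\gamma_1(T)<\gamma_2(T)$, and put $e=e_{\gamma_2}-e_{\gamma_1}$. The measure $e(T,\cdot)$ is nonnegative. Since $|z|\ge2/T$ on $\Omega_T$, it suffices to show that $e(T,[0,T))=0$.

Fix $t_0\in(0,T)$. There is $\delta>0$ such that, for a.e. $t\in(t_0,T)$, we have $u_x1_{\{\rho=0\}}\le2/\delta$ a.e. between the two curves. But $\sigma\in(t-\delta,t)$ means that $\rho=0$ and $u_x>2/\delta$. For these $t$, Lemma 2 on $[t,T]$ therefore gives

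$$e(T,(t-\delta,t))=e(t,(t-\delta,t))=0 .$$

Countably many of these open intervals cover $[t_0,T)$. As $t_0$ is arbitrary, $e(T,(0,T))=0$.

Finally, Lemma 2 gives, for $0<t<T$,

$$e(T,\{0\})=e(t,\{0\})\le\int_{\{z(t)=2/t\}}|z(t)|^2dx .$$

The domain of integration has measure at most $Mt^2/4$, and $|z(t)|^2\to|z_0|^2$ in $L^1$. So the right side tends to $0$ as $t\to0$. ∎

**Proof of Theorem 1.** Fix $(x,T)$ with $T>0$. If $\lambda<1$, take $\gamma$ through this point and $c$ from Lemma 3. If $\lambda=1$, take any characteristic $\gamma$ through it and put $c=\nu_0((-\infty,\gamma(0)))$. Let $\alpha=\gamma(0)+c$. By (4),

$$X(\alpha)=\gamma(0),\qquad c=\int_{-\infty}^\alpha f .$$

Apply Lemma 2 on $[0,t]$ with $B=\mathbb C\setminus[0,t]$, and then (CV). Since $\tau=0$ where $X'=0$,

$$
\int_{-\infty}^{\gamma(t)}|z|^21_{\mathbb R\setminus\Omega_t}\,dx'=\int_{-\infty}^{\gamma(0)}|z_0|^21_{\{-2/z_0\notin[0,t]\}}\,dx'=\int_{-\infty}^\alpha f1_{\{\tau>t\}}. \tag{15}
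$$

Insert (14) and (15) into (3). For $t$ outside a null set that does not depend on $\gamma$, the singular parts vanish, and we get

$$
\int_{-\infty}^{\gamma(t)}|z|^2dx'=(1-\lambda)c+\lambda\int_{-\infty}^\alpha f1_{\{\tau>t\}}=\int_{-\infty}^\alpha\theta f. \tag{16}
$$

As $x\to+\infty$, both $\gamma(t)$ and $\alpha$ tend to $+\infty$, because $u$ is bounded. So (16) also gives $\|z(t)\|_2^2=\int_{\mathbb R}\theta f$ for a.e. $t$.

Hence $F(\gamma(t),t)=y_{tt}(\alpha,t)$ for a.e. $t$. By Lemma 1 and (5), $\gamma=y(\alpha,\cdot)$ on $[0,T]$. Therefore $x=y(\alpha,T)$ and

$$u(x,T)=\dot\gamma(T)=y_t(\alpha,T)=u^*(x,T).$$

Next take two points $x_1<x_2$, with labels $\alpha_1,\alpha_2$ chosen as above. By (13) and (6),

$$\int_{x_1}^{x_2}\rho(\cdot,T)=\int_{\alpha_1}^{\alpha_2}\rho_0(X)X'=\int_{x_1}^{x_2}\rho^*(\cdot,T).$$

So $\rho=\rho^*$.

Finally let $\lambda<1$. Since $y(\alpha,T)=x$ and $c=\int_{-\infty}^\alpha f$, the inequalities (14) at time $T$ hold for $\nu^*$ as well as for $\nu$. The two distribution functions thus agree outside a countable set, and $\nu=\nu^*$. Rule (2) then gives $\mu=\mu^*$, because the explicit solution also satisfies (2). This is checked in the next section, independently of Theorem 1. ∎

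## 5. Existence

**Proof of Theorem 2.** We drop the stars. By (CV), the quadruple (6) takes the prescribed initial values.

*Energy and regularity.* By (7) and (8), $|z(y,t)|^2y_\alpha=\theta f$ on $\{y_\alpha>0\}$. So (CV) gives $\mu^{ac}=|z|^2dx$, and

$$\|z(t)\|_2^2\le\int\theta f\le\mu_0(\mathbb R),\qquad \nu(t)(\mathbb R)=\int f=\nu_0(\mathbb R).$$

The functions $y_t$ and $y_{tt}$ are bounded for $t\le T$. Thus $u$ is bounded there, and for $x=y(\alpha,t)$ and $s,t\le T$,

$$|u(x,t)-u(x,s)|\le|y_t(\alpha,t)-y_t(\alpha,s)|+\sqrt{M|y(\alpha,t)-y(\alpha,s)|}\le C_T|t-s|^{1/2}.$$

Dominated convergence in (6) shows that $\nu$ is continuous in time. Applied to $z\,dx=y_\#(\theta b\bar w\,d\alpha)$ with compactly supported test functions, and combined with the $L^2$ bound, it shows that $z$ is weakly continuous.

*Dissipation.* On $\{y_\alpha>0,\ b\ne0\}$, formula (8) gives $\sigma(y,t)=-2a/b$. Hence, for a.e. $\alpha$ with $y_\alpha>0$,

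$$
y(\alpha,t)\in\Omega_t\iff\tau(\alpha)\le t. \tag{17}
$$

Suppose $\lambda=1$. Then $\{y_\alpha>0\}=\{\tau>t\}$ and $\theta$ vanishes elsewhere, so $\mu=|z|^2dx$. By (17), $\Omega_t$ is null, so $u_x1_{\{\rho=0\}}<2/t$ a.e. Weak continuity and $\|z(t)\|_2\le\|z_0\|_2$ give $z(t)\to z_0$ in $L^2$. Thus the conditions in (b) hold.

Suppose $\lambda<1$. Then $\{y_\alpha=0\}=\{\tau=t\}$, and (CV) gives the formula for $\nu^s(t)$ and its mass. Atoms arise exactly from the intervals on which $y(\cdot,t)$ is constant. The sets $\{\tau=t\}$ are disjoint, so at most countably many have positive measure. This proves item 3. By (17),

$$\nu-\mu=\lambda\,y_\#(f1_{\{\tau<t\}}d\alpha)+\lambda\nu^s=\frac{\lambda}{1-\lambda}1_{\Omega_t}\,\mu^{ac}+\lambda\nu^s,$$

which is (2). The factor $\theta$ is right-continuous in $t$. Its left limit equals $\theta$ on $\{\tau\neq t\}$ and $1$ on $\{\tau=t\}$. Item 4 follows by dominated convergence.

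*The equations.* For $\varphi\in C_c^1(\mathbb R\times[0,\infty))$ we have $(\varphi_t+u\varphi_x)(y,t)=\partial_t[\varphi(y,t)]$. Multiply by a weight $k(\alpha,t)$, integrate by parts in $t$, and integrate in $\alpha$. This shows that $m=y_\#(k\,d\alpha)$ solves

$$m_t+(um)_x=y_\#(k_t\,d\alpha),$$

with its initial term. We apply this to four weights.

- The weights $k=f$ and $k=\rho_0(X)X'$ give the equations for $\nu$ and $\rho$.
- The weight $k=\theta f$ jumps by $-\lambda f$ at $t=\tau$. It gives the equation for $\mu$, with $\mathfrak D$ the image of $\lambda f1_{\{0<\tau<\infty\}}d\alpha$ under $\alpha\mapsto(y(\alpha,\tau),\tau)$.
- The weight $k=y_ty_\alpha$ gives $m=u\,dx$. For a.e. $t$ we have $\mu=|z|^2dx$, so (5) and (CV) give $y_{tt}=F(y,t)$ on $\{y_\alpha>0\}$. Hence $k_t=(F+uu_x)(y,t)\,y_\alpha$, and $u_t+(u^2)_x=F+uu_x$. This is the first equation in (1).

Finally, $u_t=F-uu_x\in L^2_{loc}$. ∎

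## 6. Large time

**Proof of Theorem 3.** By Theorem 1 the solution is (6). Put

$$H(\alpha)=\int_{-\infty}^\alpha(1-\lambda1_{\{\tau<\infty\}})f-\kappa E .$$

This function is nondecreasing, and its limits at $\pm\infty$ are the endpoints of $I$. By (5),

$$|2y_{tt}-H|\le(1+|\kappa|)\int_{\{t<\tau<\infty\}}f\longrightarrow0 .$$

Integrate in time, and recall that $u_0$ and $X-\alpha$ are bounded. Uniformly in $\alpha$,

$$\frac2t\,y_t=H+o(1),\qquad \frac4{t^2}\,y=H+\frac{4\alpha}{t^2}+o(1).$$

Since $p$ is 1-Lipschitz,

$$\frac2t\,(u-K)(y,t)=H(\alpha)-p\Big(H(\alpha)+\frac{4\alpha}{t^2}\Big)+o(1).$$

For $|\alpha|\le t$, the difference on the right is at most $4/t$ in absolute value. For $\alpha>t$, both of its terms lie in $[H(t),H(+\infty)]$. For $\alpha<-t$, both lie in $[H(-\infty),H(-t)]$. The lengths of these intervals tend to $0$, and $y(\cdot,t)$ is onto. Hence $\|u-K\|_\infty=o(t)$.

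Next, $K_x$ equals $2/t$ on the interval $[x_-,x_+]=\frac{t^2}4I$ and vanishes elsewhere. So $\|K_x\|_2^2=E$, and by the first part,

$$\int u_xK_x\,dx=\frac2t\big(u(x_+,t)-u(x_-,t)\big)\to E .$$

Also $\mu(t)(\mathbb R)=\int\theta f\to E$. Expanding the square,

$$\|u_x-K_x\|_2^2+\|\rho\|_2^2+\mu^s(t)(\mathbb R)=\mu(t)(\mathbb R)-2\int u_xK_x\,dx+E\to0 .\qquad∎$$

## 7. Two remarks on the case λ = 1

**An upper bound on $u_x$ itself is too strong for existence.** Choose $u_0,\rho_0\in C_c^\infty(\mathbb R)$ with $z_0(x)=-2/(1+ix)$ for $|x|\le1$. For labels with $0<|X|\le1$ we have $\tau=\infty$ and $y_\alpha>0$. By (8), $z^*(y,t)=2/(t-1-iX)$. So for $1<t<2$,

$$u_x^*(y,t)=\frac{2(t-1)}{(t-1)^2+X^2}\ge\frac1{t-1}\qquad\text{when }0<|X|\le t-1 .$$

For each such $t$, these points $y$ form a set of positive measure inside a fixed bounded interval. Thus $u^*_x$ fails to be essentially bounded above on a compact subset of $\mathbb R\times(0,\infty)$.

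By Theorem 1, a solution in the sense of [GL2, Definition 1.3] would have to equal $(u^*,\rho^*)$. So none exists for these data, and the existence claim in [GL2, Theorem 1.1(2)] fails as stated. Restricting the bound to $\{\rho=0\}$, as in (b), restores existence and keeps uniqueness. For $\rho\equiv0$, (b) is the usual definition [D, CJ].

**Maximal dissipation.** Identity (15) holds for every weak solution and every characteristic. Letting the characteristic tend to $+\infty$ gives

$$\|z(t)\|_2^2=\int_{\{\tau>t\}}f\,d\alpha+\int_{\Omega_t}u_x^2\,dx,\qquad t>0 .$$

The first term on the right is the energy of the 1-dissipative solution. That solution therefore has the least energy among all weak solutions, at every time. Equality at all times forces every $\Omega_t$ to be null. This is the only consequence of (b) used in the proof of Theorem 1, so the two solutions then coincide. For $\rho\equiv0$ this recovers the theorem of Cieślak and Jamróz [CJ].
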